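\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[scale=.7]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\fin}{f^{\mathrm{in}}}
\newcommand{\uin}{u^{\mathrm{in}}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}

\title[A short proof of stability for stored electron beams]{A short proof of stability for the Vlasov-Fokker-Planck equation of stored electron beams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

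\begin{abstract}
Cesbron and Herda proved that, at low current, the Haissinski steady state of an electron bunch in a storage ring is locally exponentially stable in a weighted $L^2$ space. We give a short proof that uses no hypocoercivity theory. It rests on a Cauchy-Schwarz inequality for the Gaussian kernel of the equation without interaction, and on a geometric series. It also shows that the stability is global, with a rate arbitrarily close to that of the equation without interaction. To be self-contained we reprove their results on steady states and on the Cauchy problem. There one assertion, smoothness in time, needs an additional hypothesis.

\medskip
\noindent\textsc{Keywords:} Vlasov-Fokker-Planck; Haissinski solutions; Duhamel formula; Exponential stability.

\medskip
\noindent\textsc{Mathematics Subject Classification (2020):} 35Q83; 35Q84; 35B35.
\end{abstract}

\maketitle
\tableofcontents

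\section{Introduction}

This paper concerns the relaxation to equilibrium of a bunch of electrons circulating in a synchrotron. The bunch is represented by a density $f(t,x,v)\geq0$, where $x\in\RR$ and $v\in\RR$ measure the offsets in position and in energy from a reference particle. It obeys the Vlasov-Fokker-Planck (VFP) equation
\begin{equation}\label{eq:VFP}
\left\{
\begin{array}{l}
\pa_t f+v\pa_xf+(F_f-\alpha x)\pa_vf=2\nu\pa_v(vf+\theta\pa_vf),\qquad f(0)=\fin,\\[.75em]
\displaystyle F_f(t,x)=-I\iint_{\RR^2}K'(x-y)f(t,y,w)\,\dd y\,\dd w .
\end{array}
\right.
\end{equation}
The positive constants $\alpha,\nu,\theta$ and $I$ measure confinement, radiation damping, quantum noise and beam current. The potential $K$ is typically bounded and Lipschitz. It need not be even, so the usual free energy need not decrease. We refer to Cesbron and Herda \cite{CH} for the derivation of the model.

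For $I=0$ the fundamental solution of \eqref{eq:VFP} is an explicit Gaussian \cite{Cha}. Such formulas have long been used to construct solutions of nonlinear VFP equations \cite{VO,Bou}, and \cite{CH} does so for \eqref{eq:VFP}. The equilibria of mass $\cM$ found by Haissinski \cite{Hai} are
\begin{equation}\label{eq:haissinski}
f^\infty(x,v)=\frac{\cM}{\sqrt{2\pi\theta}}\,e^{-\frac{v^2}{2\theta}}\sigma(x),\qquad
\sigma=\cT(\sigma):=\frac{e^{-\frac{\alpha x^2}{2\theta}-\frac{I\cM}{\theta}K*\sigma}}{\int_\RR e^{-\frac{\alpha y^2}{2\theta}-\frac{I\cM}{\theta}K*\sigma(y)}\,\dd y}.
\end{equation}

Their local stability for small $I\cM$ is proved in \cite{CH} by the hypocoercivity method of Dolbeault, Mouhot and Schmeiser \cite{DMS}. The argument involves a modified entropy, a perturbed Poincar\'e inequality, an elliptic regularity estimate and a nonlinear bootstrap. Gervais and Herda \cite{GH} extended this approach to general confinements and singular kernels, still near equilibrium. Monmarch\'e \cite{Mon} obtained global convergence when $K'$ is Lipschitz with a small constant. This excludes the discontinuous forces of the physical model.

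The closest precedent for our method is the work of H\'erau \cite{Her} and of H\'erau and Thomann \cite{HT} on the mollified and the true Vlasov-Poisson-Fokker-Planck system. They solve the Duhamel formula by a fixed point in a space of exponentially decaying functions, and we borrow this scheme. Their semigroup contains the equilibrium field. Its estimates come from hypoelliptic and hypocoercive theory for smooth potentials \cite{HN,Her}. Perturbation arguments of the same family appear for non-degenerate McKean-Vlasov diffusions in \cite{HW,HWX}. Here we leave the whole interaction, equilibrium field included, in the source term. The only semigroup to estimate is then the Gaussian one.

\subsection*{Main results}

The three theorems below correspond to Theorems 1.1, 1.2 and 1.3 of the arXiv version of \cite{CH}, and no result of that paper is used. The main one is the third. The first two provide the objects it speaks of. A \emph{solution} of \eqref{eq:VFP} is a distributional solution that is continuous in time with values in $L^1(\RR^2)$.

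\begin{theo}[Global well-posedness]\label{theo:well}
Let $K'\in L^\infty(\RR)$ and let $\fin\in L^1(\RR^2)$ be non-negative, with mass $\cM$. Then \eqref{eq:VFP} has a unique global solution. It is non-negative, has mass $\cM$, and is classical for $t>0$. For $t>0$ and $m,n\in\NN$,
\begin{equation}\label{eq:smoothing}
\|\pa_x^m\pa_v^nf(t)\|_{L^1}\leq C^{1+m+n}\,m!\,n!\,\big(1+t^{-\frac{3m+n}{2}}\big)\|\fin\|_{L^1},
\end{equation}
where $C$ depends only on $\alpha,\theta,\nu$ and $I\cM\|K'\|_{L^\infty}$. For each $T$, the map $\fin\mapsto f\in\cC([0,T];L^1)$ is Lipschitz on bounded sets of non-negative data. If all the moments of $\fin$ are finite, then $f\in\cC^\infty((0,\infty)\times\RR^2)$.
\end{theo}

The bounds \eqref{eq:smoothing} come all at once from a single Cauchy estimate. The constants in the proof given in \cite{CH} depend on the mass, as ours do. Smoothness in time is asserted there for every integrable datum, and Proposition~\ref{prop:counter} shows that this fails. The point has no bearing on stability, because the data of Theorem~\ref{theo:long} have all their moments.

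\begin{theo}[Steady states]\label{theo:steady}
Let $\cM>0$ and $K\in L^\infty(\RR)$. Then $\cT$ has a fixed point in $L^1(\RR)$, which is unique if $I\cM\|K\|_{L^\infty}<\theta$. Suppose that $K\in W^{1,p}(\RR)$ for some $p\in[1,\infty]$. Then a probability density $\sigma$ is a fixed point if and only if the corresponding $f^\infty$ is a stationary solution of \eqref{eq:VFP}. In that case $\sup_x|\sigma^{(n)}(x)|e^{\beta x^2/2}<\infty$ for all $n\in\NN$ and $\beta<\alpha/\theta$.
\end{theo}

As in \cite{CH}, we measure the distance to equilibrium by $\|u\|_{L^2(\mu^\infty)}^2=\iint|u|^2/f^\infty\,\dd x\,\dd v$. We write $\lambda_0=\operatorname{Re}\big(\nu-\sqrt{\nu^2-\alpha}\big)>0$ for the decay rate of the damped oscillator $\ddot x+2\nu\dot x+\alpha x=0$.

\begin{theo}[Long-time behavior]\label{theo:long}
Let $0<\lambda<\lambda_0$. There are $\eps_0>0$ and $C_3>1$, depending only on $\alpha,\theta,\nu,\lambda$, with the following property. Let $K\in W^{1,\infty}(\RR)$ and $\cM>0$ satisfy
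\[
I\cM\|K\|_{W^{1,\infty}}\leq\eps_0,
\]
and let $f^\infty$ be given by \eqref{eq:haissinski}. Then for every non-negative $\fin\in L^2(\mu^\infty)$ of mass $\cM$, the solution of \eqref{eq:VFP} satisfies
\[
\|f(t)-f^\infty\|_{L^2(\mu^\infty)}\leq C_3\,e^{-\lambda t}\,\|\fin-f^\infty\|_{L^2(\mu^\infty)},\qquad t\geq0 .
\]
\end{theo}

Taking $\lambda=\lambda_0/2$ gives \cite[Theorem 1.3]{CH}, with the condition $I\cM\leq C_1:=\eps_0/\|K\|_{W^{1,\infty}}$. The second hypothesis made there, $\sqrt{\cM}\|\fin-f^\infty\|_{L^2(\mu^\infty)}\leq C_2$, is not needed, and $C_3$ no longer depends on $\cM$.

The proof uses two observations. Since $K$ is bounded, $f^\infty$ is comparable to a Gaussian, so we can work with a Gaussian weight. Since $K'$ is bounded, conservation of mass bounds $F_f$ once and for all. Hence $f-f^\infty$ solves a \emph{linear} integral equation whose operator is small, however large $f-f^\infty$ may be. Given $f$ and $f^\infty$, the whole argument consists of Section~\ref{sec:kernel} and Section~\ref{sec:prooflong}. Besides calculus, it uses only the Gaussian Poincar\'e inequality.

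\subsection*{Outline}

Section~\ref{sec:cauchy} contains the Gaussian estimates and the proof of Theorem~\ref{theo:well}. Theorems~\ref{theo:steady} and~\ref{theo:long} are proved in Section~\ref{sec:long}. A reader interested only in stability can go directly from Section~\ref{sec:kernel} to Section~\ref{sec:prooflong}.

\section{The Cauchy problem}\label{sec:cauchy}

From now on $\alpha=\theta=1$. One reduces to this case by replacing $f$, $K$ and $\nu$ with
\[
\tfrac{\theta}{\sqrt\alpha}\,f\big(t/\sqrt\alpha,\sqrt{\theta/\alpha}\,x,\sqrt\theta\,v\big),\qquad \tfrac1\theta K\big(\sqrt{\theta/\alpha}\,x\big),\qquad \nu/\sqrt\alpha .
\]
This preserves the mass and the norms of $L^1$ and $L^2(\mu^\infty)$, and divides decay rates by $\sqrt\alpha$. With $z=(x,v)$, the equation becomes
\begin{equation}\label{eq:div}
Lf=-\pa_v(F_ff),\qquad Lu:=\pa_tu+\nabla\cdot(Az\,u)-2\nu\pa_v^2u,\qquad A=\begin{pmatrix}0&1\\-1&-2\nu\end{pmatrix}.
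\end{equation}
We set $\kappa=I\|K'\|_{L^\infty}$, so that
\begin{equation}\label{eq:force}
\|F_u\|_{L^\infty}\leq\kappa\|u\|_{L^1}.
\end{equation}
We fix $\lambda\in(0,\lambda_0)$. Unless stated otherwise, $C$ denotes constants depending only on $\nu$ and $\lambda$.

\subsection{The Gaussian kernel}\label{sec:kernel}

Let $(e_1,e_2)$ be the canonical basis of $\RR^2$, and let $B_t=e^{tA}$ and $b_t=B_te_2$. Since $A+A^\top=-4\nu e_2e_2^\top$,
\[
\Sigma_t:=4\nu\int_0^tb_sb_s^\top\,\dd s=\Id-B_tB_t^\top .
\]
This matrix is positive definite for $t>0$, because $b_0=e_2$ and $\dot b_0=e_1-2\nu e_2$ are independent. Let $g_t$ and $G$ be the centered Gaussian densities with covariances $\Sigma_t$ and $\Id$. For $u\in L^1(\RR^2)$ define
\[
S_tu(z)=\int g_t(z-B_ty)u(y)\,\dd y,\qquad Q_tu=-b_t\cdot\nabla S_tu,\qquad S_0=\Id .
\]
For smooth $u$, $Q_tu=-S_t\pa_vu$. Since covariances add, $S_tG=G$. We shall use the norm of $L^1$ and the norm
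\begin{equation}\label{eq:H}
\|u\|_H:=\Big(\int\frac{|u|^2}{G}\Big)^{1/2}=\sup\Big\{\Big|\int u\phi\Big|\ :\ \phi\in L^\infty,\ \int|\phi|^2G\leq1\Big\}\in[0,\infty].
\end{equation}
One has $\|u\|_{L^1}\leq\|u\|_H$. The second expression shows that $\|\cdot\|_H$ obeys the triangle inequality for integrals and series that converge in $L^1$.

The next estimates are classical for Ornstein-Uhlenbeck semigroups. See \cite{DZ} for the gradient bound and \cite{ASS} for the sharp form of (c). We include their proof.

\begin{prop}[Kernel estimates]\label{prop:kernel}
Let $k(t)=|\Sigma_t^{-1/2}b_t|$.
\begin{itemize}
\item[(a)] $k(t)\leq Ct^{-1/2}$, and $N:=\int_0^\infty e^{\lambda t}k(t)\,\dd t$ is finite.
\item[(b)] For $E=L^1$ and $E=H$, $\|S_tu\|_E\leq\|u\|_E$ and $\|Q_tu\|_E\leq k(t)\|u\|_E$.
\item[(c)] If $\int u=0$, then $\|S_tu\|_H\leq Ce^{-\lambda t}\|u\|_H$.
\end{itemize}
\end{prop}

\begin{proof}
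(a) By Jacobi's formula, $\frac{\dd}{\dd t}\log\det\Sigma_t=\operatorname{tr}(\Sigma_t^{-1}\dot\Sigma_t)=4\nu k(t)^2$. The function $\det\Sigma_t$ is entire and not identically zero, so its logarithmic derivative is $O(1/t)$ at the origin. For $t\geq1$ we have $\Sigma_t\geq\Sigma_1$, and the eigenvalues of $A$ are $-\nu\pm\sqrt{\nu^2-1}$. Hence
\begin{equation}\label{eq:larget}
k(t)\leq\|\Sigma_t^{-1/2}B_t\|\leq C(1+t)e^{-\lambda_0t},\qquad t\geq1 .
\end{equation}

(b) For bounded $\phi$ let $P_t\phi(y)=\int g_t(z-B_ty)\phi(z)\,\dd z$, so that
\[
\int\phi\,S_tu=\int u\,P_t\phi,\qquad\int\phi\,Q_tu=\int u\,\pa_vP_t\phi .
\]
Differentiating the kernel in a direction $e\in\RR^2$ gives
\[
e\cdot\nabla P_t\phi(y)=\int(B_te\cdot\Sigma_t^{-1}w)\,\phi(B_ty+w)\,g_t(w)\,\dd w .
\]
The Cauchy-Schwarz inequality for the measure $g_t(w)\,\dd w$ therefore yields
\begin{equation}\label{eq:CS}
|P_t\phi|^2\leq P_t|\phi|^2,\qquad|e\cdot\nabla P_t\phi|^2\leq|\Sigma_t^{-1/2}B_te|^2\,P_t|\phi|^2 .
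\end{equation}
Now $P_t|\phi|^2\leq\|\phi\|_{L^\infty}^2$, and $\int G\,P_t|\phi|^2=\int G|\phi|^2$ because $S_tG=G$. So $P_t$ and $\pa_vP_t$ have norms at most $1$ and $k(t)$, both in $L^\infty$ and in $L^2(G\,\dd z)$. The claim follows by duality.

(c) For $t\leq1$ this follows from (b). For $t\geq1$ we use the Gaussian Poincar\'e inequality $\int|\psi-\int\psi G|^2G\leq\int|\nabla\psi|^2G$, see \cite[Section 4.1]{BGL}. With \eqref{eq:CS} and \eqref{eq:larget} it gives
\[
\Big|\int\phi\,S_tu\Big|=\Big|\int u\Big(P_t\phi-\int G\,P_t\phi\Big)\Big|\leq\|u\|_H\|\nabla P_t\phi\|_{L^2(G)}\leq Ce^{-\lambda t}\|u\|_H\|\phi\|_{L^2(G)}.\qedhere
\]
\end{proof}

Let $Y_T=\cC([0,T];L^1(\RR^2;\CC))$, and write $Su$ for the path $t\mapsto S_tu$, which lies in $Y_T$. By (a), (b) and dominated convergence, the operator
\[
\cQ J(t)=\int_0^tQ_{t-s}J(s)\,\dd s
\]
maps $Y_T$ into itself, with norm at most $c_0\sqrt T$ for some $c_0=c_0(\nu)$.

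\begin{lem}[Duhamel formula]\label{lem:duhamel}
For $u,J\in Y_T$, the equation $Lu=-\pa_vJ$ holds in the sense of distributions if and only if $u=Su(0)+\cQ J$.
\end{lem}

\begin{proof}
The Fourier transforms $\hat u$ and $\hat J$ in $z$ are bounded and continuous. The equation is equivalent to $\pa_s\hat u-A^\top\xi\cdot\nabla_\xi\hat u+2\nu\xi_2^2\hat u=-i\xi_2\hat J$. Along the characteristics $s\mapsto B_{t-s}^\top\xi$ this is a linear ordinary differential equation. Its integral form is
\begin{equation}\label{eq:fourier}
\hat u(t,\xi)=e^{-\frac12\xi\cdot\Sigma_t\xi}\,\hat u(0,B_t^\top\xi)-i\int_0^tq_{t-s}(\xi)\,\hat J(s,B_{t-s}^\top\xi)\,\dd s,
\end{equation}
where $q_\tau(\xi)=(b_\tau\cdot\xi)e^{-\frac12\xi\cdot\Sigma_\tau\xi}$. This is the Fourier transform of $u=Su(0)+\cQ J$.
\end{proof}

\subsection{Local solutions and their regularity}

A translation of phase space along a trajectory only adds to \eqref{eq:VFP} a force $c(t)$ independent of $z$. We therefore include such a force in the local theory, and obtain regularity from the analytic dependence on $c$. This is the parameter trick of Angenent \cite{Ang}, with translations as in \cite{EPS}. Similar trajectories serve as controls in the Bismut formulas of \cite{GW}.

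Given $R>0$, let $T_*$ be the largest number in $(0,1]$ such that $8c_0\kappa R\sqrt{T_*}\leq1$.

\begin{lem}[Local solutions]\label{lem:local}
Let $\|\fin\|_{L^1}\leq R$ and $T\leq T_*$. Let $c\in\cC([0,T];\CC)$ satisfy $4c_0\sqrt T\|c\|_{L^\infty}\leq1$. Then $\Phi_c(h)=S\fin+\cQ((F_h+c)h)$ is a $\frac34$-contraction of the closed ball of radius $2R$ in $Y_T$.
\end{lem}

\begin{proof}
By \eqref{eq:force}, on this ball $\|\Phi_c(h)\|_{Y_T}\leq R+c_0\sqrt T(2\kappa R+\|c\|_{L^\infty})2R\leq2R$. The Lipschitz constant is at most $c_0\sqrt T(4\kappa R+\|c\|_{L^\infty})\leq\frac34$.
\end{proof}

By Lemma~\ref{lem:duhamel}, the fixed point $f$ of $\Phi_0$ solves \eqref{eq:VFP} on $[0,T_*]$. It is real if $\fin$ is real.

\begin{prop}[Regularization]\label{prop:regu}
There is $r=r(\nu)>0$ such that, for $0<T\leq T_*$ and $m,n\in\NN$,
\[
\|\pa_x^m\pa_v^nf(T)\|_{L^1}\leq2R\,m!\,n!\,r^{-m-n}\,T^{-\frac{3m+n}2}.
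\]
\end{prop}

\begin{proof}
For $\zeta\in\CC^2$ and $t=sT\in[0,T]$, set
\[
p(t)=T^{3/2}\big(\zeta_1(3s^2-2s^3)+\zeta_2(s^3-s^2)\big),\qquad c_\zeta=-(\ddot p+2\nu\dot p+p).
\]
Then $(p,\dot p)$ goes from $(0,0)$ at time $0$ to $(T^{3/2}\zeta_1,T^{1/2}\zeta_2)$ at time $T$. The force $c_\zeta$ is linear in $\zeta$ and bounded by $C(\nu)|\zeta|T^{-1/2}$. So Lemma~\ref{lem:local} applies on a polydisc $|\zeta_1|,|\zeta_2|<r$, with $r=r(\nu)$. Let $h_\zeta$ be the fixed point of $\Phi_{c_\zeta}$. The Picard iterates starting from $0$ are polynomials in $\zeta$ and converge uniformly. Hence $\zeta\mapsto h_\zeta(T)\in L^1$ is holomorphic and bounded by $2R$.

For real $\zeta$, consider $h(t,x,v)=f(t,x+p(t),v+\dot p(t))$. Since $F_f$ is a convolution, $F_h(t,x)=F_f(t,x+p(t))$. The chain rule then gives $Lh=-\pa_v((F_h+c_\zeta)h)$. Moreover $h(0)=\fin$ and $\|h\|_{Y_T}\leq2R$, so $h=h_\zeta$ by Lemmas~\ref{lem:duhamel} and~\ref{lem:local}. Thus
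\[
h_\zeta(T,x,v)=f(T,x+T^{3/2}\zeta_1,v+T^{1/2}\zeta_2)
\]
for real $\zeta$, and the claim is Cauchy's estimate at $\zeta=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:well}}

Take $R\geq\cM$ and let $f$ be the local solution. By Proposition~\ref{prop:regu} and interpolation, $f$ is continuous on $(0,T_*]$ with values in every $W^{j,1}(\RR^2)$. So $F_f$ and all the derivatives of $f$ in $z$ are continuous in $(t,z)$. By the equation so is $\pa_tf$, and $f$ is classical.

\smallskip
\noindent\emph{Step 1: Mass and sign.} Since $P_t1=1$, we have $\int S_tu=\int u$ and $\int Q_tu=0$. Hence $\int f(t)=\cM$. The function $f_\eps=(f^2+\eps)^{1/2}$ satisfies
\[
Lf_\eps+\pa_v(F_ff_\eps)=-2\nu\eps\big(f_\eps^{-1}+f_\eps^{-3}|\pa_vf|^2\big)\leq0 .
\]
Test this against $\chi_j(z)=\chi(z/j)$, where $\chi\geq0$ is a smooth cutoff equal to $1$ near the origin, and let $\eps\to0$. The functions $(Az+F_fe_2)\cdot\nabla\chi_j+2\nu\pa_v^2\chi_j$ are uniformly bounded and tend to $0$ pointwise. Letting $j\to\infty$ gives $\int|f(t)|\leq\cM=\int f(t)$, that is, $f(t)\geq0$.

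\smallskip
\noindent\emph{Step 2: Continuation.} As $\|f(T_*)\|_{L^1}=\cM$, the construction can be repeated with the same $T_*$, and the solution is global. Proposition~\ref{prop:regu} with $R=\cM$, applied from time $\max(0,t-T_*)$, gives \eqref{eq:smoothing}. For two solutions bounded by $R$ in $L^1$, Lemma~\ref{lem:local} gives $\|f-\tilde f\|_{Y_{T_*}}\leq4\|f(0)-\tilde f(0)\|_{L^1}$. Iterating this bound proves uniqueness and Lipschitz dependence.

\smallskip
\noindent\emph{Step 3: Smoothness in time.} Assume that all the moments of $\fin$ are finite, and let $\langle z\rangle=(1+|z|^2)^{1/2}$. The bounded weight $\omega=\langle z\rangle^\ell/(1+\eps\langle z\rangle^\ell)$ satisfies $\langle z\rangle|\nabla\omega|+|\pa_v^2\omega|\leq C_\ell\,\omega$ uniformly in $\eps$. Test the equation against $\omega$, apply Gr\"onwall's lemma and let $\eps\to0$. This bounds every moment of $f$ locally in time. Interpolating on unit balls between these bounds, \eqref{eq:smoothing} and continuity in $L^1$, we find that $f$ is continuous on $(0,\infty)$ with values in the Schwartz space $\cS$. The equation expresses $\pa_tf$ as the sum of a continuous linear map and a continuous quadratic map of $\cS$ into itself, applied to $f$. By induction $f\in\cC^\infty((0,\infty);\cS)$.\qed

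\subsection{On the moment hypothesis}

The following example is not used elsewhere.

\begin{prop}\label{prop:counter}
Let $K(x)=\sin x$. There is a non-negative $\fin\in L^1(\RR^2)$ such that, for all small $I>0$, the solution does not belong to $\cC^\infty((0,\infty)\times\RR^2)$.
\end{prop}

\begin{proof}
Let $\psi>0$ be the Cauchy density with $\hat\psi(\xi)=e^{-|\xi|}$. Put $\xi_0=B_1^\top e_1$ and $\fin=(1+\cos(\xi_0\cdot z))\psi$. Then $\cM\leq2$, and $\widehat{\fin}$ is Lipschitz with a conical singularity at $\xi_0$. With $a(t)=\hat f(t,e_1)$ we have $F_f=-I\operatorname{Re}(a(t)e^{ix})$. So the transform of $J=F_ff$ is
\[
\hat J(t,\xi)=-\tfrac I2\big(a(t)\hat f(t,\xi-e_1)+\overline{a(t)}\hat f(t,\xi+e_1)\big).
\]
Let $\omega(\eta)\leq4$ be the supremum of $|\hat f(t,\xi)-\hat f(t,\xi')|$ over $t\leq2$ and $|\xi-\xi'|\leq\eta$. Since $0\leq\Sigma_\tau\leq\Id$, we have $\|B_\tau\|\leq1$ and $|q_\tau|+|\nabla q_\tau|\leq Ck(\tau)$. Hence \eqref{eq:fourier} gives $\omega(\eta)\leq C\eta+CI(\eta+\omega(\eta))$. For small $I$ it follows that $\hat J$ is bounded by $CI$ and is $CI$-Lipschitz in $\xi$.

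Now take $\xi=e_1$ in \eqref{eq:fourier}. As $q_\tau(e_1)$ and $B_\tau^\top e_1$ are smooth in $\tau$, the integral is $CI$-Lipschitz in $t\in[0,2]$. The first term does not depend on $I$. It has distinct one-sided derivatives at $t=1$, because $B_t^\top e_1$ crosses $\xi_0$ with velocity $A^\top\xi_0\neq0$. So $a$ is not differentiable at $t=1$ when $I$ is small.

There is a point $(x_0,v_0)$ where $\pa_vf(1,x_0,v_0)\neq0$. If $f$ were smooth, solving \eqref{eq:VFP} for $F_f$ would show that $F_f$ is smooth near $(1,x_0)$. Then $a$ would be smooth near $t=1$, a contradiction.
\end{proof}

\section{Steady states and long-time behavior}\label{sec:long}

Let $G_1$ be the standard Gaussian density on $\RR$. Put $\delta=I\cM\|K\|_{L^\infty}$ and $U_\sigma=I\cM\,K*\sigma$, so that $\cT(\sigma)=G_1e^{-U_\sigma}/\int G_1e^{-U_\sigma}$. For any probability density $\sigma$ we have $|U_\sigma|\leq\delta$, and therefore
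\begin{equation}\label{eq:compare}
e^{-2\delta}G_1\leq\cT(\sigma)\leq e^{2\delta}G_1 .
\end{equation}

\subsection{Proof of Theorem~\ref{theo:steady}}

As in \cite{CH}, we apply a fixed point theorem to the normalized map $\cT$.

\smallskip
\noindent\emph{Step 1: Uniqueness.} For $\sigma_0,\sigma_1\in L^1$, let $\tau_s=\cT((1-s)\sigma_0+s\sigma_1)$ and $D=U_{\sigma_1}-U_{\sigma_0}$. Then $\pa_s\tau_s=-(D-\int D\tau_s)\tau_s$, whence
\[
\|\pa_s\tau_s\|_{L^1}\leq\Big(\int D^2\tau_s\Big)^{1/2}\leq\delta\|\sigma_1-\sigma_0\|_{L^1}.
\]
So $\cT$ is $\delta$-Lipschitz on $L^1$. For $\delta<1$ it has exactly one fixed point, which already covers the regime of Theorem~\ref{theo:long}.

\smallskip
\noindent\emph{Step 2: Existence for every $\delta$.} The probability densities bounded by $e^{2\delta}G_1$ form a closed convex subset of $L^1$, which $\cT$ preserves by \eqref{eq:compare}. Any sequence in this set has a subsequence along which $\sigma_j/G_1$ converges weakly-$*$ in $L^\infty$. Then $U_{\sigma_j}$ converges pointwise and boundedly, so $\cT(\sigma_j)$ converges in $L^1$. Thus the image of the set is relatively compact, and Schauder's theorem gives a fixed point.

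\smallskip
\noindent\emph{Step 3: Stationarity and regularity.} Let $K\in W^{1,p}(\RR)\subset L^\infty(\RR)$. The density $\cM G_1(v)\sigma(x)$ solves \eqref{eq:VFP} if and only if $\sigma'+(x+U_\sigma')\sigma=0$, that is, $\sigma=\cT(\sigma)$. Suppose then that $U_\sigma\in W^{n,\infty}$, which is true for $n=0$. Differentiating $\sigma=\cT(\sigma)$ gives $|\sigma^{(n)}|\leq C_n(1+|x|)^nG_1$. Hence $U_\sigma^{(n+1)}=I\cM\,K'*\sigma^{(n)}$ is bounded, by H\"older's inequality. The bound on $\sigma^{(n)}$ thus holds for every $n$.\qed

\subsection{Proof of Theorem~\ref{theo:long}}\label{sec:prooflong}

With $N$ as in Proposition~\ref{prop:kernel}, choose $\eps_0$ so small that the hypothesis implies
\[
\delta\leq1\qquad\text{and}\qquad8\kappa\cM N\leq1 .
\]

\noindent\emph{Step 1: The Gaussian weight.} By \eqref{eq:compare}, $e^{-2}\cM G\leq f^\infty\leq e^2\cM G$. Consequently
\begin{equation}\label{eq:equiv}
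e^{-1}\|w\|_H\leq\sqrt{\cM}\,\|w\|_{L^2(\mu^\infty)}\leq e\|w\|_H\qquad\text{and}\qquad\|f^\infty\|_H\leq e\cM\leq3\cM .
\end{equation}

\noindent\emph{Step 2: A linear equation.} Let $u=f-f^\infty$ and $\uin=u(0)$. We have $F_ff-F_{f^\infty}f^\infty=F_fu+F_uf^\infty$, so Lemma~\ref{lem:duhamel} gives
\begin{equation}\label{eq:linear}
u=S\uin+\Lambda u,\qquad\Lambda w:=\cQ\big(F_fw+F_wf^\infty\big).
\end{equation}
We regard $F_f$ as a given coefficient, so that $\Lambda$ is linear. Since $\|f(t)\|_{L^1}=\cM$, \eqref{eq:force} gives $|F_f|\leq\kappa\cM$. For $E=L^1$ and $E=H$, it follows at each time that
\[
\|F_fw+F_wf^\infty\|_E\leq\kappa\cM\|w\|_E+\kappa\|w\|_{L^1}\|f^\infty\|_E\leq4\kappa\cM\|w\|_E .
\]
For $0\leq\gamma\leq\lambda$, write $[w]_{E,\gamma}=\sup_{t\geq0}e^{\gamma t}\|w(t)\|_E$. By Proposition~\ref{prop:kernel}(b),
\begin{equation}\label{eq:half}
[\Lambda w]_{E,\gamma}\leq4\kappa\cM\,\sup_{t\geq0}\int_0^te^{\gamma(t-s)}k(t-s)\,\dd s\ [w]_{E,\gamma}\leq\tfrac12[w]_{E,\gamma}.
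\end{equation}

\noindent\emph{Step 3: The geometric series.} Iterating \eqref{eq:linear} gives $u=\sum_{j<n}\Lambda^jS\uin+\Lambda^nu$. Since $[u]_{L^1,0}\leq2\cM$, the remainder tends to $0$ in $L^1$, by \eqref{eq:half} with $(E,\gamma)=(L^1,0)$. Therefore
\begin{equation}\label{eq:series}
u=\sum_{j\geq0}\Lambda^jS\uin .
\end{equation}
Now apply \eqref{eq:half} with $(E,\gamma)=(H,\lambda)$ to each term. As $\int\uin=0$, Proposition~\ref{prop:kernel}(c) yields
\[
[u]_{H,\lambda}\leq2\,[S\uin]_{H,\lambda}\leq2C\|\uin\|_H .
\]
In particular $u(t)$ belongs to $H$ for all $t$, which we did not assume. By \eqref{eq:equiv} this is the theorem, with $C_3=2e^2C$.\qed

\begin{rema}[Slowly decaying data]
The same series treats data without Gaussian decay, a possibility raised in \cite{CH}. If $\int\uin=0$, then $\int\phi\,S_t\uin=\int\uin\,(P_t\phi-P_t\phi(0))$. By \eqref{eq:CS} and \eqref{eq:larget} for $t\geq1$, and by Proposition~\ref{prop:kernel}(b) for $t\leq1$, we get $[S\uin]_{L^1,\lambda}\leq C\int(1+|z|)|\uin|$. Apply \eqref{eq:half} with $(E,\gamma)=(L^1,\lambda)$ in \eqref{eq:series}. Under the same condition on the current, every non-negative datum of mass $\cM$ with a finite first moment then satisfies
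\[
\|f(t)-f^\infty\|_{L^1}\leq Ce^{-\lambda t}\int(1+|z|)\,|\fin-f^\infty|\,\dd z .
\]
\end{rema}

\end{document}
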